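\documentclass[twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\newtheorem{proc}{Procedure}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newcommand{\res}{\operatorname{res}}
\newcommand{\one}{\mathbf{1}}
\begin{document}
\title{The generating function for polyominoes \\ by area and horizontal perimeter \\ is differentially transcendental}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Most classes of polyominoes that have been counted by area have a generating function which is rational, or algebraic, or a solution of a $q$-difference equation. Nothing of the kind is expected for the class of all polyominoes. For self-avoiding polygons and directed bond animals, Rechnitzer turned a similar expectation into a theorem: their two-variable generating functions are not D-finite. For polyominoes counted by area, such a theorem has been missing.

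We count all polyominoes by area (variable $q$) and horizontal half-perimeter (variable $x$). We prove that the generating function $P(q,x)$ satisfies no algebraic partial differential equation, and no algebraic $q$-difference equation in $x$. The same holds for partially directed polyominoes, and the first statement also holds for polycubes of every dimension. Moreover, for every integer $c\geq 2$, the one-variable series $P(q,c)$ satisfies no algebraic differential equation. The case $c=1$ remains open. The proofs rest on an exact computation: for odd $k$, a primitive $k$th root of unity is a pole of the coefficient of $x^{2k-1}$ and of no earlier coefficient, and the residue is a simple product.
\end{abstract}

\section{Introduction}

In 1996, Guttmann and Enting \cite{Enting, Guttmann} proposed a test of solvability for lattice models. One expands a two-variable generating function in one of its variables, and inspects the coefficients. These are rational functions, with denominators made of factors $1-q^i$. If new poles keep appearing, the model is probably unsolvable. In their survey of exactly solved polyomino models, Bousquet-M\'{e}lou and Brak wrote: ``The number of exponents $i$ that occur can be seen as a measure of the complexity of the class. This is often observed only at an experimental level'' \cite[Section 2.3]{Brak}. The difficulty is to prove that the poles do not cancel.

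Rechnitzer \cite{Har1, Har2, Har3} overcame this difficulty for self-avoiding polygons and for directed bond animals, both counted by horizontal and vertical bonds. He concluded that their generating functions are not D-finite. Negative results for the Ising model have appeared recently \cite{Li, Luo, Tu}. But we know of no proof that polyominoes themselves, counted by area, fail the test. Nor do we know of one for \textit{partially directed} polyominoes. That model dates from the 1980s \cite{Privman, Redner}, and its enumeration is one of the open problems listed in \cite[Section 5.2]{Brak}.

Here we show that both models fail the test when the second variable marks the horizontal perimeter. For every root of unity of odd order $k\geq 3$, we find the first coefficient that has a pole there, the residue at this pole, and the exact order of the pole in a range of later coefficients. This rules out nonlinear differential equations as well as linear ones. It also rules out $q$-difference equations, which the mere presence of the poles cannot do. Finally, we obtain differential transcendence in one variable for many fixed perimeter weights. The weight $1$, which gives the plain area generating function, is not among them.

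We use several known tools. Growing a polyomino row by row, while recording which cells are already connected, goes back to Read \cite{Read}; see also Jensen \cite{Jensen}. Our Lemma 1 is a simple form of Rechnitzer's haruspicy \cite{Har1}. A residue is computed by Temperley's column-by-column method \cite{Method, Temperley}, which Rechnitzer also used to locate poles. The passage from a nonlinear equation to a recurrence for the coefficients is due to Hurwitz \cite{Hurwitz}. The new steps are a factorization which explains the cancellation of poles (Lemma 2), and its use in finding the leading singular terms.

The plan is as follows. Section 2 contains the definitions, and Section 3 describes two growing procedures. In Section 4 we translate the procedures into functional equations, and in Section 5 we find the poles of their solution. The main theorems are stated and proved in Section 6. Section 7 deals with polycubes. In Section 8 we compare our generating functions with those of some solved models.

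\section{Definitions}

A \textit{polyomino} is a finite, nonempty, edge-connected set of cells of the square lattice, considered up to translation. Holes are allowed. A polyomino is \textit{partially directed} if it has a cell from which every other cell can be reached, within the polyomino, by north, east and west steps. That cell is not marked.

A \textit{run} is a maximal vertical string of cells, and a \textit{segment} is a maximal horizontal string of cells. Each run has two horizontal boundary edges, so the number of runs is half the horizontal perimeter. Let
\[
P(q,x)=\sum q^{\mathrm{area}}\,x^{\mathrm{runs}},
\]
where the sum is over all polyominoes. Let $D(q,x)$ be the same sum over partially directed polyominoes. We treat the two models together, and write
\[
F(q,x)=\sum_{m\geq 1}F_m(q)\,x^m
\]
for either $P$ or $D$. For example, $F_1=q/(1-q)$ and $F_2=q^2(1+q)/(1-q)^3$.

We identify a \textit{row} of cells with the set of columns that it occupies. A \textit{figure} is a finite sequence of nonempty rows, listed from bottom to top. A figure need not be connected.

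\begin{lem}
Let $X$ be a set of figures that lie in a fixed finite set of columns and have a bounded number of runs. Suppose that duplicating a row never changes whether a figure belongs to $X$. Then the area generating function of $X$ is a finite sum of products of fractions $q^s/(1-q^s)$, where each $s$ is the size of a row of some figure of $X$.
\end{lem}

\begin{proof}
Between two different consecutive rows, some run begins or ends. Hence $X$ has only finitely many figures without equal consecutive rows. Every figure of $X$ arises in a unique way from one of these, by repeating each row a positive number of times.
\end{proof}

A polyomino with $m$ runs occupies at most $m$ columns. So $F_m$ is a rational function, whose denominator is a product of cyclotomic polynomials of index at most $m$.

Throughout, $k\geq 3$ is an odd integer and $\zeta$ is a primitive $k$th root of unity. Except in Section 7, we write $k=2r+1$. A rational function of $q$ is \textit{regular} if it has no pole at $\zeta$. A power series, vector or matrix is regular if all its coefficients are. When $f$ has at most a simple pole at $\zeta$, we normalize its residue as
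\[
\res f=\lim_{q\to\zeta}\,(1-q^k)f(q).
\]
We put $(z)_n=(1-z)(1-zq)\cdots(1-zq^{n-1})$. The value of $(q)_{k-1}$ at $q=\zeta$ is $k$.

\section{Two growing procedures}

To keep our matrices finite, we work on a cylinder with $w$ columns. If $m<w$, a connected figure with $m$ runs misses some column. It is therefore an ordinary polyomino, and each polyomino with $m$ runs occurs in exactly $w$ positions. When we study $F_m$, we take $w$ larger than both $m$ and $2k$.

Here is the procedure for all polyominoes:

\begin{proc}
Start with any nonempty row. Repeatedly put a new row on top, in such a way that every connected component of the present figure touches the new row. It is allowed to stop whenever the figure is connected.
\end{proc}

The intermediate figures are exactly those in which every component meets the top row. The \textit{state} of such a figure is its top row, together with the partition of that row induced by the components.

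Here is the procedure for partially directed polyominoes:

\begin{proc}
Start with a row that consists of one segment. Repeatedly put a new nonempty row on top, in such a way that each of its segments has a cell directly above a cell of the present figure. It is allowed to stop at any time.
\end{proc}

In this case, the \textit{state} is just the top row.

Each procedure produces every object of its class exactly once. In both of them, the state determines which rows may be added, what the next state is, and whether we may stop. Adding a copy of the top row is always allowed and does not change the state.

The \textit{size} of a state is the size of its row. A row or a state is \textit{critical} if its size is divisible by $k$. A state is \textit{solid} if its row is a single segment of size $k$. There are $w$ solid states.

\section{The functional equations}

Let $t$ mark horizontal boundary edges, so that $x=t^2$. Starting with a row $R$ has weight $(qt)^{|R|}$. Putting $R'$ on top of $R$ has weight $q^{|R'|}t^{|R\triangle R'|}$. Stopping at $R$ has weight $t^{|R|}$. If $\tilde F$ is the total weight of the finished figures, then
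\begin{equation}\label{cyl}
[t^{2m}]\,\tilde F=wF_m \qquad (m<w).
\end{equation}

For critical states $\alpha$ and $\alpha'$, we introduce the following total weights.
\begin{itemize}
\item $L_\alpha$ counts the ways to start and arrive at $\alpha$. Among them, $B_\alpha$ counts those in which only the last row is critical.
\item $G_\alpha$ counts the ways to continue from $\alpha$ and stop. Among them, $U_\alpha$ counts those in which no critical row is added.
\item $T_{\alpha\alpha'}$ counts the ways to pass from $\alpha$ to $\alpha'$ by adding one or more rows, of which only the last is critical.
\end{itemize}
We view $L$ and $B$ as row vectors, $G$ and $U$ as column vectors, and $T$ as a matrix. Let $E$ count the finished figures without critical rows. Cutting at critical rows gives
\begin{equation}\label{fe}
L=B+LT,\qquad G=U+TG,\qquad \tilde F=E+LU.
\end{equation}

By Lemma 1, all these are power series in $t$ with rational coefficients, and $B$, $T$, $U$, $E$ are regular. One horizontal edge changes the size of a row by one. Since $k\geq 3$, it follows that
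\begin{equation}\label{texp}
T=\Lambda+t^2T_2+O(t^3).
\end{equation}
Here $\Lambda$ is diagonal, with entry $q^s$ at a state of size $s$, and $T_2$ links only states of equal size.

\section{The poles of the solution}

\subsection{Caps with few free runs}

A \textit{cap} with \textit{base} $S$ is a figure with bottom row $S$ that satisfies the following condition.
\begin{itemize}
\item In the case $F=P$: every component meets the base.
\item In the case $F=D$: every segment above the base has a cell directly above a cell of the figure.
\end{itemize}
A run of a cap is a \textit{base run} if it meets the base, and a \textit{free run} otherwise. The \textit{profile} $\pi$ of a cap records the number of free runs in each column, and $|\pi|$ is their total number. The \textit{type} $\tau$ is the partition of the base induced by the components. Let $C(S,\pi,\tau)$ be the area generating function of the caps with the given base, profile and type. The cells of the base are not counted.

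Let $\alpha$ be a critical state with row $S$. Only the powers $t^{|S|+2n}$, $n\geq 0$, occur in $G_\alpha$. The coefficient of $t^{|S|+2n}$ is a sum of functions $C(S,\pi,\tau)$ with $|\pi|=n$, because the type of a cap decides whether it completes $\alpha$ to a polyomino. If $\alpha$ is solid, every cap does so.

In the case $F=P$, an intermediate figure is a cap turned upside down. So the same powers of $t$ occur in $L_\alpha$, and the coefficient of $t^{|S|+2n}$ is $q^{|S|}\sum_{|\pi|=n}C(S,\pi,\tau)$, where $\tau$ is the partition of the state $\alpha$.

\begin{lem}
If $|\pi|<r$, then $C(S,\pi,\tau)$ is regular, whatever the size of $S$.
\end{lem}

\begin{proof}
Call a vertical lattice line \textit{active} if at least one of the two columns next to it contains a free run. There are at most $2|\pi|$ active lines. Cut the cylinder along all the other vertical lines. It falls into \textit{bands}, each of at most $2|\pi|+1$ columns.

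Suppose that two cells are neighbours across a cut. Then both lie in base runs. So each of them is joined to the base within its own column, and their two runs are already neighbours in the base. This has two consequences. First, in both models, a figure with base $S$ and profile $\pi$ is a cap if and only if its part in each band is a cap on the corresponding part of $S$, or is empty. Secondly, the type of the cap is determined by the types of its parts.

Hence $C(S,\pi,\tau)$ is a sum of products, in which each factor counts the caps of a given base, profile and type within one band. A band has fewer than $k$ columns, so every factor is regular by Lemma 1.
\end{proof}

\subsection{The first singular caps}

We say that a function $f$ of an integer $a\geq 0$ has \textit{order} $n$ and \textit{leading coefficient} $\kappa$ if
\[
f(a)=\kappa\,q^{na}+\sum_{s=0}^{n-1}p_s(a)\,q^{sa},
\]
where $\kappa$ is regular and the $p_s$ are polynomials with regular coefficients. If $p$ is such a polynomial and $0<s<k$, then
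\begin{equation}\label{tail}
\sum_{a\geq b}p(a)\,q^{sa}=\tilde p(b)\,q^{sb},
\end{equation}
where $\tilde p$ is again such a polynomial. For constant $p$, we have $\tilde p=p/(1-q^s)$. In particular, if $f$ has order $k-1$ and leading coefficient $\kappa$, then
\begin{equation}\label{last}
\sum_{a\geq 0}q^af(a)=\frac{\kappa}{1-q^k}+\mbox{a regular function}.
\end{equation}

\begin{lem}
Let $|S|=k$ and $|\pi|=r$. Then $C(S,\pi,\tau)$ is regular, unless $S$ is a segment and $\pi$ has one free run in each of its columns number $2,4,\ldots,k-1$. In that case there is only one type, the pole is simple, and the residue is
\begin{equation}\label{gamma}
\gamma=\frac{(-1)^r\zeta^{r(r+1)}}{k\,(1-\zeta)^{k-1}}.
\end{equation}
\end{lem}

\begin{proof}
We cut into bands as before. A pole can only come from a band of $k$ columns. Such a band needs $2r$ consecutive active lines, and a free run activates only two lines. So there is one free run in each of the columns $2,4,\ldots,k-1$ of the band, and all the other bands are single columns.

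Suppose that $S$ does not fill the wide band. The caps in this band that have no full row give a regular function, by Lemma 1. We split each of the others at its lowest full row. The lower piece is a cap whose only full row is the top one. The upper piece is a cap whose base is the full row. Since the full row is connected, any two such pieces fit together, and the type is that of the lower piece. The lower piece has at least one free run, so the upper piece has fewer than $r$. For given profiles and type, the lower pieces give a regular function by Lemma 1, and the upper pieces by Lemma 2.

Now suppose that $S$ fills the band. Let the base runs in the odd columns rise $a_0,\ldots,a_r$ cells above the base. Let the free run in column $2i$ begin at height $h$ above the base. In both models, the condition for a cap is $h\leq\max(a_{i-1},a_i)$. The length of the free run is arbitrary, and the base run below it rises at most $h-2$ cells. Put
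\[
\varphi(h)=\frac{1-q^{h-1}}{1-q},\qquad
\psi(a)=\sum_{h=1}^{a}\varphi(h)=\frac{a}{1-q}-\frac{1-q^a}{(1-q)^2}.
\]
Then
\[
C(S,\pi,\tau)=\Bigl(\frac{q}{1-q}\Bigr)^r\sum_{a_0,\ldots,a_r\geq 0}q^{a_0+\cdots+a_r}\prod_{i=1}^r\psi\bigl(\max(a_{i-1},a_i)\bigr).
\]

We do the summation from left to right. The multiple sum equals $\sum_a q^af_r(a)$, where $f_0=1$ and
\[
f_{i+1}(b)=\psi(b)\Bigl[\sum_{a\geq 0}q^af_i(a)-\sum_{a\geq b}q^af_i(a)\Bigr]+\sum_{a\geq b}q^a\psi(a)f_i(a).
\]
The function $\psi$ has order $1$ and leading coefficient $(1-q)^{-2}$. By (\ref{tail}) and induction, $f_i$ has order $2i$ for $i\leq r$. The leading coefficients satisfy
\[
\kappa_{i+1}=\frac{\kappa_i}{(1-q)^2}\Bigl[\frac{1}{1-q^{2i+2}}-\frac{1}{1-q^{2i+1}}\Bigr]
=\frac{-q^{2i+1}\kappa_i}{(1-q)(1-q^{2i+1})(1-q^{2i+2})}.
\]
Thus $\kappa_r=(-1)^rq^{r^2}/[(1-q)^r(q)_{k-1}]$, and (\ref{last}) gives (\ref{gamma}).
\end{proof}

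\subsection{Stacks}

We still need the first pole of $L$ in the case $F=D$. Clearly $L_\alpha=O(t^k)$. A figure that contributes to $[t^k]L_\alpha$ has a top row of size $k$, and none of its runs ends below that row. So each row contains the previous one, and by Procedure 2 each row is a single segment. Hence $[t^k]L_\alpha=0$ unless $\alpha$ is solid. If $\alpha$ is solid, then $[t^k]L_\alpha$ is the area generating function $S_k(q)$ of the stack polyominoes of width $k$, here turned upside down. It is known \cite[Section 2.4]{Brak} that
\begin{equation}\label{stack}
\sum_{n\geq 1}S_n(q)\,x^n=\sum_{h\geq 1}\frac{xq^h}{(xq)_{h-1}(xq)_h}.
\end{equation}
By the $q$-binomial theorem,
\[
S_k=\sum_{h\geq 1}q^h\sum_{a+b=k-1}q^{a+b}\prod_{i=1}^a\frac{1-q^{h-2+i}}{1-q^i}\prod_{i=1}^b\frac{1-q^{h-1+i}}{1-q^i}.
\]
As a function of $h$, the inner sum has order $k-1$ and leading coefficient
\[
\sum_{a+b=k-1}\frac{(-1)^{a+b}q^{a(a-1)/2+b(b+1)/2}}{(q)_a(q)_b}.
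\]
Since $1-\zeta^i=-\zeta^i(1-\zeta^{k-i})$, the value of $(q)_a(q)_b$ at $\zeta$ is $(-1)^b\zeta^{b(b+1)/2}k$. Therefore $\res S_k=\sigma$, where
\begin{equation}\label{sigma}
\sigma=\frac1k\sum_{a=0}^{k-1}(-1)^a\zeta^{a(a-1)/2}.
\end{equation}
The involution $a\mapsto 1-a$ of $\mathbb{Z}/k\mathbb{Z}$ preserves $\zeta^{a(a-1)/2}$ and has exactly one fixed point. So $k\sigma$ is congruent to a root of unity modulo $2\mathbb{Z}[\zeta]$. In particular, $\sigma\neq 0$.

\subsection{Removing the regular part}

We now fix the following notation.
\[
\begin{array}{c|ccc}
F & e & \beta & m_k\\ \hline
P & 2k-1 & \gamma & 2k-1\\
D & k & \sigma & (3k-1)/2
\end{array}
\]
In both cases, $2m_k=e+2k-1$. Let $\one$ be the column vector with entry $1$ at the solid states and $0$ elsewhere. Write
\[
L=L^-+t^eL^+,\qquad G=G^-+t^{2k-1}G^+,
\]
where $L^-$ and $G^-$ collect the terms of degree less than $e$ and less than $2k-1$, respectively. At states of size $2k$ or more, both $L$ and $G$ are $O(t^{2k})$. So the last three subsections show that $L^-$ and $G^-$ are regular, and that
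\[
\res\,[t^0]L^+=\beta\one^{\top},\qquad \res\,[t^0]G^+=\gamma\one.
\]

Put $B^+=L^+(I-T)$ and $U^+=(I-T)G^+$. By (\ref{fe}),
\[
t^eB^+=B-L^-(I-T),\qquad t^{2k-1}U^+=U-(I-T)G^-.
\]
Hence $B^+$ and $U^+$ are regular. By (\ref{texp}), their values at $t=0$, $q=\zeta$ are $\beta\one^{\top}$ and $\gamma\one$. The last equation of (\ref{fe}) becomes
\begin{equation}\label{split}
\tilde F=\bigl[E+L^-U+t^eB^+G^-\bigr]+t^{2m_k}B^+(I-T)^{-1}U^+ .
\end{equation}
The bracket is regular. So $F_m$ is regular for $m<m_k$.

Next we expand
\[
(I-T)^{-1}=\sum_{n\geq 0}(I-\Lambda)^{-1}\bigl[(T-\Lambda)(I-\Lambda)^{-1}\bigr]^n.
\]
The $n$th term is $O(t^{2n})$, and its poles at $\zeta$ have order at most $n+1$. By (\ref{cyl}) and (\ref{split}), the pole of $F_{m_k+j}$ has order at most $j+1$, and
\begin{equation}\label{lead}
\lim_{q\to\zeta}\,(1-q^k)^{j+1}F_{m_k+j}=\frac{\beta\gamma}{w}\,\one^{\top}M^j\,\one .
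\end{equation}
Here $M$ is the value of $T_2$ at $q=\zeta$, restricted to the states of size $k$. For $j=0$, the right-hand side is $\beta\gamma$.

\subsection{The order of the pole}

It remains to show that (\ref{lead}) does not vanish. Take a state of size $k$ whose row $S$ has $s$ segments. In a transition counted by $M$, one run ends, say in column $a$, and one run begins, say in column $b$. There are three kinds of transition.
\begin{enumerate}
\item[(i)] The two events happen at the same height. The weight at $q=\zeta$ is $1$.
\item[(ii)] The end comes first. There are one or more intermediate rows of size $k-1$, and the total weight is $\zeta^{-1}/(1-\zeta^{-1})=1/(\zeta-1)$.
\item[(iii)] The beginning comes first. The intermediate rows have size $k+1$, and the total weight is $\zeta/(1-\zeta)$.
\end{enumerate}

The three weights add up to zero. Suppose that $a$ and $b$ are distinct and not adjacent, so that $a\in S$ and $b\notin S$. In Procedure 1, each kind is allowed if and only if $a$ is not alone in its block of the partition. In Procedure 2, each kind is allowed if and only if $b$ has a neighbour in $S$. The three kinds also lead to the same state: $a$ is removed, and $b$ is joined to its neighbours in $S$. So all these transitions cancel.

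We multiply the weights by $\zeta-1$. They become $\zeta-1$, $1$ and $-\zeta$. The following transitions are left.
\begin{itemize}
\item Kind (ii) with $a=b$, where both neighbours of $a$ lie in $S$. Such a transition is allowed, has weight $1$, and preserves the state. There are between $k-2s$ and $k$ of them.
\item Kind (ii) with $a=b$ at an end of a segment. There are at most $2s$ of these.
\item Kind (iii) with $a=b$. In both procedures, $b$ must be adjacent to $S$. There are at most $2s$ of these.
\item Transitions with $a\in S$ and $b\notin S$ adjacent. There are at most $2s$ such pairs. For each pair, the moduli of the weights add up to at most $4$.
\end{itemize}
None of these transitions raises the number of segments by more than one. Thus
\[
(\zeta-1)M=kI+V,
\]
where, at a state with $s$ segments, the moduli of the entries in the row of $V$ add up to at most $2s+2s+2s+8s=14s$. At a solid state, the corresponding sum for $V^i$ is therefore at most $14^i\,i!$. If $28j\leq k$, then
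\[
\Bigl|\frac1w\,\one^{\top}(kI+V)^j\,\one-k^j\Bigr|
\leq\sum_{i=1}^j\binom ji k^{j-i}14^i\,i!
\leq k^j\sum_{i=1}^j\Bigl(\frac{14j}{k}\Bigr)^i<k^j .
\]
Hence (\ref{lead}) is not zero.

\section{The final results}

In Section 5 we proved the following theorem.

\begin{theo}
Let $k\geq 3$ be odd, and let $\zeta$ be a primitive $k$th root of unity. Put $m_k=2k-1$ if $F=P$, and $m_k=(3k-1)/2$ if $F=D$.
\begin{enumerate}
\item[(a)] For $m<m_k$, the function $F_m$ has no pole at $\zeta$.
\item[(b)] The function $F_{m_k}$ has a simple pole at $\zeta$. With $\gamma$ and $\sigma$ as in (\ref{gamma}) and (\ref{sigma}),
\[
\res P_{2k-1}=\gamma^2=\frac{\zeta^{(k-1)/2}}{k^2(1-\zeta)^{2k-2}},\qquad \res D_{(3k-1)/2}=\sigma\gamma .
\]
\item[(c)] For $j\geq 0$, the pole of $F_{m_k+j}$ at $\zeta$ has order at most $j+1$. The order is exactly $j+1$ if $j\leq k/28$.
\end{enumerate}
\end{theo}

We turn to the equations that $F$ cannot satisfy. Let $\theta=x\,\partial/\partial x$.

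\begin{theo}
Let $F$ be either $P$ or $D$.
\begin{enumerate}
\item[(a)] The series $\theta^i\partial_q^{\,l}F$, $i,l\geq 0$, are algebraically independent over $\mathbb{C}(q,x)$. So $F$ satisfies no algebraic partial differential equation. In particular, it is not D-finite in either variable.
\item[(b)] The series $(\theta^iF)(q,q^lx)$, $i,l\geq 0$, are algebraically independent over $\mathbb{C}(q,x)$. So $F$ satisfies no algebraic $q$-difference equation in $x$, even if derivatives with respect to $x$ are allowed.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that $\Phi(q,x,\Theta_1F,\ldots,\Theta_nF)=0$, where $\Phi(q,x,Y_1,\ldots,Y_n)$ is a nonzero polynomial, and the $\Theta_\nu$ are distinct operators of the family in question. This is a linear dependence among series with rational coefficients, so we may assume that $\Phi$ has rational coefficients. We choose $\Phi$ of least total degree in the $Y_\nu$, and abbreviate the left-hand side to $\Phi[F]$.

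Let $\Phi_\nu=\partial\Phi/\partial Y_\nu$. By minimality, the series $\Phi_\nu[F]$ are not all zero. Let $x^v$ be the lowest power of $x$ that occurs in any of them, and let $a_\nu(q)=[x^v]\Phi_\nu[F]$. Write $F^{<m}$ for the part of $F$ of degree less than $m$ in $x$. Taylor's formula gives
\[
0=\Phi[F^{<m}]+\sum_\nu\Phi_\nu[F]\;\Theta_\nu(F-F^{<m})+O(x^{2m}).
\]
Define $\Theta_{\nu,m}$ by $\Theta_\nu(f(q)x^m)=(\Theta_{\nu,m}f)\,x^m$. For $m>v$, we obtain
\begin{equation}\label{rec}
\sum_\nu a_\nu\,\Theta_{\nu,m}F_m=-[x^{m+v}]\,\Phi[F^{<m}].
\end{equation}
We multiply (\ref{rec}) by a common denominator of the $a_\nu$. The right-hand side is then a $\mathbb{Q}[q]$-linear combination of products of factors $\Theta_{\nu,\mu}F_\mu$. In each product, the indices $\mu$ are less than $m$, and their sum is at most $m+v$.

We shall use the following remark. If $A(m,z)\in\mathbb{Q}[m,z]$ is not zero, then $A(m,\zeta)\neq 0$ whenever the integers $m$ and $k$ are large enough. Indeed, $A(m,\cdot)$ is then a nonzero polynomial of bounded degree, while the degree of $\zeta$ over $\mathbb{Q}$ tends to infinity with $k$.

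(a) The left-hand side of (\ref{rec}) is $\sum_{l=0}^{\ell}A_l(m,q)\,\partial_q^{\,l}F_m$, where the $A_l$ are polynomials and $A_\ell\neq 0$. Take $k$ large and $m=m_k$. By the remark and Theorem 1(b), the left-hand side has a pole of order $\ell+1$ at $\zeta$. By Theorem 1(a), the right-hand side is regular. This is a contradiction.

(b) Now the left-hand side of (\ref{rec}) is $A(m,q^m,q)F_m$, where $A$ is a nonzero polynomial. We have $2m_k\equiv-\varepsilon \pmod k$, where $\varepsilon=2$ for $P$ and $\varepsilon=1$ for $D$. Fix $j\geq 1$ so large that the polynomial $A(m,z^{2j-\varepsilon},z^2)$ is not zero. Then take $k$ large, put $m=m_k+j$, and write $\zeta=\eta^2$ with $\eta$ a primitive $k$th root of unity. By the remark,
\[
A(m,\zeta^m,\zeta)=A(m,\eta^{2j-\varepsilon},\eta^2)\neq 0.
\]
So, by Theorem 1(c), the left-hand side has a pole of order $j+1$. On the other hand, $m+v<2m_k$. Hence each product on the right-hand side has at most one factor with $\mu\geq m_k$, and the pole of that factor has order at most $j$. This is again a contradiction.
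\end{proof}

The number of runs is at most the area. So, for every complex number $c$, the series $F(q,c)$ is a well defined power series in $q$. For a positive integer $c$, it counts by area the polyominoes whose runs are coloured with $c$ colours.

\begin{theo}
Let $c$ be a transcendental number, or a nonzero rational number whose numerator in lowest terms is not $\pm1$. Then $P(q,c)$ satisfies no algebraic differential equation over $\mathbb{C}(q)$. The same holds for $D(q,c)$ if $c$ is transcendental, or is a nonzero rational number with even numerator.
\end{theo}

\begin{proof}
As before, the equation may be taken to have coefficients in $\mathbb{Z}[c]$. If $c$ is transcendental, we can replace $c$ by $x$, and this contradicts Theorem 2(a).

Let $c$ be rational. Let $p$ be a prime that divides its numerator, with $p=2$ in the case $F=D$. Let $\mathbb{Z}_{(p)}$ be the ring of rational numbers with denominator prime to $p$. Then $f=F(q,c)$ lies in $\mathbb{Z}_{(p)}[[q]]$. We repeat the previous proof with powers of $p$ in place of powers of $x$. We use the divided derivatives $\delta_\nu=\frac{1}{\nu!}\,\partial_q^{\,\nu}$, which also make sense modulo $p$.

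Suppose that $\Phi[f]=\Phi(q,\delta_0f,\ldots,\delta_nf)=0$, where $\Phi\neq 0$ has integer coefficients and least total degree in the $Y_\nu$. Let $p^v$ be the highest power of $p$ that divides all the series $\Phi_\nu[f]$. Let $b_\nu\in\mathbb{F}_p[[q]]$ be the reduction of $p^{-v}\Phi_\nu[f]$ modulo $p$. The $b_\nu$ are rational functions, because $f\equiv\sum_{m\leq v}c^mF_m$ modulo $p^{v+1}$. Let $\ell$ be the largest index with $b_\ell\neq 0$.

Take a prime $k>p$ so large that $m_k>v$, and that no nonzero $b_\nu$ has a zero or a pole at a primitive $k$th root of unity in $\overline{\mathbb{F}}_p$. Fix a ring homomorphism $\mathbb{Z}_{(p)}[\zeta]\to\overline{\mathbb{F}}_p$. It sends $\zeta$ to such a root, which we call $\xi$.

Let $\mathcal{R}$ be the ring of fractions whose numerator lies in $\mathbb{Z}_{(p)}[q]$, and whose denominator is a product of cyclotomic polynomials of index not divisible by $k$. This is a subring of $\mathbb{Z}_{(p)}[[q]]$, and it is stable under the $\delta_\nu$. An element of $\mathcal{R}$ that is divisible by $p$ as a power series is divisible by $p$ in $\mathcal{R}$. Modulo $p$, the elements of $\mathcal{R}$ have no pole at $\xi$.

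Put $m=m_k$, so that $m<2k$. By Lemma 1 and Theorem 1, the ring $\mathcal{R}$ contains $F_1,\ldots,F_{m-1}$ and $(1-q^k)F_m$. Since $k$ and $1-\zeta$ are units of $\mathbb{Z}_{(p)}[\zeta]$, so is $\gamma$. When $p=2$, the image of $\sigma$ in $\overline{\mathbb{F}}_p$ is not zero, by the congruence in Subsection 5.3. So the reduction of $F_m$ modulo $p$ has a simple pole at $\xi$.

Write $f=g+c^mu$, where $g=\sum_{\mu<m}c^\mu F_\mu\in\mathcal{R}$ and $u\equiv F_m$ modulo $p$. Taylor's formula gives
\[
0\equiv\Phi[g]+c^m\sum_\nu\Phi_\nu[f]\,\delta_\nu u \pmod{c^{2m}}.
\]
As $m>v$, it follows that $c^{-m}p^{-v}\Phi[g]$ lies in $\mathcal{R}$, and that
\[
c^{-m}p^{-v}\Phi[g]\equiv-\sum_{\nu\leq\ell}b_\nu\,\delta_\nu F_m \pmod p .
\]
The left-hand side has no pole at $\xi$. But $\delta_\nu(q-\xi)^{-1}=(-1)^\nu(q-\xi)^{-\nu-1}$, so the right-hand side has a pole of order $\ell+1$ there. This contradiction completes the proof.
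\end{proof}

\section{Polycubes}

Let $d\geq 2$. Let $P^{(d)}(q,x)$ count the $d$-dimensional polycubes, up to translation, by volume and by the number of runs parallel to the last axis. Now a row is a horizontal layer, and each column has $\Delta=2d-2$ neighbouring columns.

\begin{theo}
Let $k=\Delta r+1$ with $r\geq 1$. At a primitive $k$th root of unity, the coefficient of $x^m$ in $P^{(d)}$ has no pole if $m<k+2r$, and has a simple pole if $m=k+2r$. Consequently, $P^{(d)}$ satisfies no algebraic partial differential equation.
\end{theo}

\begin{proof}
The coefficients lie in $\mathbb{Q}(q)$, so it is enough to consider $\zeta=\exp(2\pi\mathrm{i}/k)$. We index the columns by a large torus $(\mathbb{Z}/w\mathbb{Z})^{d-1}$. Lemma 1, Procedure 1 and Section 4 carry over, with $w^{d-1}$ in place of the factor $w$ in (\ref{cyl}).

Given a profile $\pi$, join two neighbouring columns if at least one of them contains a free run. The bands are now the components of this graph. A band has at most $\Delta|\pi|+1$ columns, so Lemma 2 holds with the same proof. For $|\pi|=r$, a band of $k$ columns must be a tree with $\Delta r$ edges. The free runs then lie in $r$ distinct, pairwise nonadjacent columns, which we call \textit{centres}. Such trees exist: take the centres $(2i,0,\ldots,0)$, $1\leq i\leq r$. As in Lemma 3, a base $S$ of size $k$ gives a regular function unless it is the vertex set of the tree. In that case
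\[
C(S,\pi,\tau)=\Bigl(\frac q{1-q}\Bigr)^r\sum_{(a_v)}q^{\sum_v a_v}\prod_{z}\psi\bigl(\max_{v\sim z}a_v\bigr),
\]
where $z$ ranges over the centres and $v$ over the other vertices of the tree.

Root the tree at a vertex that is not a centre. Let $s_y$ be the number of vertices in the subtree at a vertex $y$. For a centre $z$, let $f_z(b)$ be the partial sum over the subtree at $z$, when the variable at the parent of $z$ equals $b$. For a child $v$ of $z$, put $g_v(h)=\sum_{a\geq h}q^a\prod_{z'}f_{z'}(a)$, where $z'$ ranges over the children of $v$. Then
\[
f_z(b)=\psi(b)\prod_vg_v(0)+\sum_{h>b}\varphi(h)\Bigl[\prod_vg_v(0)-\prod_v\bigl(g_v(0)-g_v(h)\bigr)\Bigr].
\]
The products are over the children of $z$, whose number $\Delta-1$ is odd. By (\ref{tail}) and induction, $f_z$ has order $s_z$. Its leading coefficient is the product of the factors
\[
\rho_y=\frac{-q^{s_y-1}}{(1-q)(1-q^{s_y})}\prod_{v\ \mathrm{child\ of}\ y}\frac1{1-q^{s_v}}
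\]
over the centres $y$ of the subtree at $z$. We sum over the variable at the root by (\ref{last}). So $\res C(S,\pi,\tau)$ is the value of $(q/(1-q))^r\prod_z\rho_z$ at $\zeta$.

For $0<s<k$, the number $1-\zeta^s$ is a positive multiple of $-\mathrm{i}\exp(\pi\mathrm{i}s/k)$. Also, the numbers $s_v$ at the children of $z$ add up to $s_z-1$. Hence $\rho_z(\zeta)$ is a positive multiple of $-\mathrm{i}^{\Delta+1}\zeta^{-1}$. It follows that the residues of all the trees are nonzero and have the same argument.

Let $\gamma_S$ be the sum of these residues over the trees with vertex set $S$. Such a set is connected, so it carries only one state. We apply Subsection 5.4 with both $L$ and $G$ split at the power $t^{k+2r}$; note that $k+2r<2k$. It shows that the coefficients of $x^m$ with $m<k+2r$ are regular. The next coefficient has at most a simple pole, with residue $w^{1-d}\sum_S\gamma_S^2\neq 0$. The last claim of the theorem follows by the proof of Theorem 2(a).
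\end{proof}

\section{Comparison to the generating functions of solved models}

In a column-convex polyomino, the runs are the columns. The generating function by area and runs is then rational \cite{Method}. For directed polyominoes, in which only north and east steps are allowed, it is algebraic. Indeed, Bousquet-M\'{e}lou \cite{Directed} counted directed animals by area and by the number of cells without a west neighbour (see also \cite[Section 5.3]{Brak}), and a reflection in the diagonal turns this parameter into the number of runs. So marking the runs does no harm to these two models. By Theorem 2, allowing west steps takes us from an algebraic series to a differentially transcendental one.

Stacks show why we needed the orders of the poles. By Subsection 5.3, the coefficients of the series (\ref{stack}) have poles at all roots of unity of odd order $k\geq 3$. Thus stacks fail the test of Guttmann and Enting. Yet their generating function $S(q,x)$ satisfies \cite[Section 2.4]{Brak}
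\[
S(q,x)=\frac{xq}{1-xq}+\frac{S(q,qx)}{(1-xq)^2}.
\]
For $P$ and $D$, the order of a new pole goes on rising by one with each further run, and it is this rise that excludes every algebraic $q$-difference equation.

Two limits of our results should be kept in mind. They exclude certain kinds of equation, and not every conceivable formula; multi-directed animals, for example, have an explicit area generating function that is not D-finite \cite{Heaps}. Also, the proof of Theorem 3 for rational $c$ needs a prime that divides the numerator of $c$. It covers $P(q,2),P(q,3),\ldots$, but it does not decide whether $P(q,1)$ or $D(q,1)$ is D-finite.

\end{document}
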